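\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\oa}{\bar{\alpha}}

\begin{document}
\title{Patient Firms and Social Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the herding model in which two competing firms set the prices. Arieli, Koren, and Smorodinsky showed that, with myopic firms and bounded signals, society learns if and only if signals exhibit \emph{vanishing likelihood}. They conjectured that without this property learning fails in every equilibrium, even when firms are farsighted. We disprove the conjecture and identify the correct condition: sufficiently patient firms can sustain learning if and only if the distribution of private beliefs has \emph{no atom at either end of its support}. We also show that vanishing likelihood characterizes learning in \emph{all} equilibria whenever the discount factor is below $1/3$, and that a bound of this kind is necessary. Neither characterization requires any regularity of the signals.
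\end{abstract}

\section{Introduction}

Buyers who choose between two products of uncertain quality learn from the choices of earlier buyers. How much a choice reveals depends on the prices at which it was made, and those prices are set by firms that care about what later buyers will believe. We ask when such a market discovers the better product.

We use the duopoly model of Arieli, Koren, and Smorodinsky \cite{AKS}, henceforth AKS. One of two firms has the superior product, and nobody knows which. In each period both firms post prices. A new consumer, who sees the history and a private signal, then buys from one firm or leaves.

With fixed prices, learning requires unbounded signals \cite{SS}. With myopic firms, AKS show that bounded signals suffice exactly when the density of private beliefs vanishes at both ends of their support. Otherwise a firm with a large enough lead prefers to serve everybody, and purchases become uninformative.

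Our main result is that patience changes this condition. Learning is impossible, at any discount factor, if the most extreme private belief on either side has positive probability. For \emph{every} other bounded signal structure, sufficiently patient firms have an equilibrium with learning from every prior. In particular, this holds for every bounded signal structure that satisfies the density assumption of AKS.

The mechanism is as follows. The trailing firm raises its price by a small amount $x$. The leader matches the increase and, in return, gives up a fraction of order $x$ of its customers. Each sale moves the public belief toward the trailing firm, so that firm values the arrangement at order $x$. By undercutting it would earn a price of order $x$ from consumers whose beliefs are close to the extreme. Without an atom this gain is $o(x)$, and the arrangement survives. With an atom it is of order $x$, and the arrangement unravels once the lead is large.

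\subsection{Related Literature}

The herding model is due to Banerjee \cite{Ban} and Bikhchandani, Hirshleifer, and Welch \cite{BHW}. Smith and S\o rensen \cite{SS} characterized learning in it. Moscarini and Ottaviani \cite{MO} analyze one-shot price competition for a buyer with a binary signal. Bose et al.\ \cite{Bose} study a forward-looking monopolist whose buyers have finitely many signals.

The closest work is AKS. Their Theorem 1 is the myopic characterization. They prove it under a smoothness assumption and announce the general case without proof. For farsighted firms, their Theorem 4 gives one equilibrium without learning when vanishing likelihood fails, and they conjecture that no equilibrium has learning. Our Theorems \ref{thm:main} and \ref{thm:spe} refute this. Their Theorem 3 asserts that vanishing likelihood yields learning in all equilibria at all discount factors. Our Theorem \ref{thm:all} shows that this is false as stated and proves it for discount factors below $1/3$.\footnote{Theorem numbers refer to the 2019 version. The journal version \cite{AKS22} calls the condition ``vanishing margins.'' As we recall it, its farsighted analysis is confined to Markov equilibria, but we have not been able to check its exact statements. Our results allow arbitrary history dependence and mixing.}

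We borrow from AKS the deterrence price, the use of its convexity to evaluate deviations, and the deterrence equilibrium. Our punishments adapt the trigger strategies of Friedman \cite{Fri} and the stick-and-carrot strategies of Abreu \cite{Abr}.

Section \ref{sec:model} gives the model and the main theorem, and Section \ref{sec:proof} proves it. Section \ref{sec:all} concerns learning in all equilibria. Section \ref{sec:disc} treats subgame perfection and the rate of convergence, and Section \ref{sec:sum} concludes. The longer proofs are in the appendices.

\section{Social Learning and Farsighted Pricing}\label{sec:model}

The state is $\omega\in\{0,1\}$. The product of Firm $i$ is worth $1$ if $\omega=i$ and $0$ otherwise. In each period $t\ge1$ the firms simultaneously choose prices $\tau_0,\tau_1\in[0,1]$. Consumer $t$ then buys one product or exits with payoff $0$. Production is costless. The history $h_t$ of past prices and actions is public.

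Given $\omega$, the consumers' signals are independent with law $F_\omega$. The measures $F_0\ne F_1$ are mutually absolutely continuous. The \emph{private belief} is $p=dF_0/d(F_0+F_1)$, and $\ua<\frac12<\oa$ are the endpoints of its support. Signals are \emph{bounded} if $\ua>0$ and $\oa<1$.

The \emph{public belief} $\mu_t$ is the probability of state $0$ given $h_t$, and the prior is $\mu_1\in(0,1)$. It is updated by Bayes' rule from the consumers' decision rules. An action of probability zero leaves it unchanged.

Firms have no private information and discount at $\delta\in[0,1)$. We put $\Delta=1-\delta$. We write $V_i(h_t)$ for $\Delta$ times the expected discounted revenue of Firm $i$ from $h_t$ on.

\begin{definition}
A profile of behavioral strategies is an \emph{equilibrium} if two conditions hold. First, every consumer acts optimally after every history and at every pair of prices. Second, at almost every history on the path of play, no firm can raise $V_i$ by changing its strategy.
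\end{definition}

For $\delta=0$ this is the myopic equilibrium of AKS, and for $\delta>0$ it is their Bayesian Nash equilibrium.\footnote{Read literally, their definition constrains consumers only after on-path histories. Their proofs assume that consumers also optimize after a firm has deviated, and we adopt that reading. The equilibria we construct satisfy both versions.} The public belief is a martingale, with limit $\mu_\infty$. \emph{Learning holds} if $\mu_\infty$ almost surely assigns probability one to the true state. Equivalently, $\mu_\infty\in\{0,1\}$ almost surely.

\subsection{Characterization of Asymptotic Learning}

\begin{theorem}\label{thm:main}
For bounded signals the following are equivalent.
\begin{enumerate}
\item Learning holds in some equilibrium, for some prior and some $\delta\in[0,1)$.
\item There is $\bar\delta<1$ such that, for every $\delta\in(\bar\delta,1)$ and every prior, learning holds in some equilibrium.
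\item The private belief has no atom at $\ua$ and no atom at $\oa$.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Result}\label{sec:proof}

\subsection{Analysis of a Single Period}

Fix a public belief $\mu$ and put $\eps=1-\mu$. Let $L=(1-\ua)/\ua$ and $\ell=(1-\oa)/\oa$. The consumer's posterior $q$ has mean $\mu$, and its support has endpoints
\[
a(\mu)=\frac{\mu}{\mu+L\eps},\qquad \bar a(\mu)=\frac{\mu}{\mu+\ell\eps}.
\]
The next public belief $\mu'$ lies in $[a,\bar a]$. The consumer buys from Firm $0$ if $q$ exceeds
\[
v(\tau_0,\tau_1)=\max\{\tau_0,(1+\tau_0-\tau_1)/2\},
\]
and does not if $q<v$. Hence a sale by Firm $0$ never lowers the public belief.

The \emph{deterrence price} is $d=2a-1$, and we put $\eta=1-d$. The function $d$ is convex and nondecreasing. If $L<\infty$, it is $2L$-Lipschitz and $2\eps\le\eta\le2L\eps$. The \emph{mirror image} of a statement is obtained by exchanging the firms and the states.

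\begin{lemma}\label{lem:dev}
In any equilibrium, at almost every history, $V_0\ge d^+$ and $V_1\le\eps$. Moreover, for all $\tau\in[0,1]$,
\begin{align*}
V_0&\ge\Delta\tau\Pr\big(q>v(\tau,\tau_1)\big)+\delta d^+,\\
V_1&\ge\Delta\tau\Pr\big(q<\min\{1-\tau,(1+\tau_0-\tau)/2\}\big).
\end{align*}
Almost every price that Firm $i$ uses gives it the conditional payoff $V_i$.
\end{lemma}

\begin{proof}
A price below $d$ sells surely and leaves the belief unchanged, so $V_0\ge d^+$. Firm $1$ sells only at prices of at most $1-q$, and $1-\mu_t$ is a martingale, so $V_1\le\eps$.

For the first display, let Firm $0$ charge $\tau$ once and slightly less than $d(\mu')^+$ afterwards, and apply Jensen's inequality. For the second, let Firm $1$ charge $\tau$ once. Both bounds are lower semicontinuous in $\tau$, so countably many deviations suffice. If the last claim failed, a firm would gain by conditioning its mixture on its better prices.
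\end{proof}

The next lemma says that a firm with a large lead cannot be compensated for a lost sale.

\begin{lemma}\label{lem:cost}
Suppose $L<\infty$ and $(1+L)\eta\le\Delta/2$. Let Firm $0$ charge $d+z$ and fail to sell with probability $\nu$. If its continuation payoff after a sale is at most $d(\mu')+S$, where $S\ge0$, then its payoff is at most
\[
d+\Delta(z^+-\nu/2)+\delta S.
\]
\end{lemma}

\begin{proof}
Fix the rival's price; the general case follows by averaging. Current revenue is at most $d+z^+-d\nu$. Without a sale, the continuation payoff is at most $d+\eta$. The belief $\mu'$ after a sale satisfies $(1-\nu)(\mu'-\mu)\le\nu(\mu-a)\le\nu\eta/2$, so $(1-\nu)(d(\mu')-d)\le L\nu\eta$. The payoff is therefore at most
\[
d+\Delta z^+-\nu\,[\Delta d-\delta(1+L)\eta]+\delta S.
\]
The bracket is at least $\Delta-(1+L)\eta\ge\Delta/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

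\begin{proposition}\label{prop:atom}
Suppose the private belief has an atom at $\ua$. For every $\delta$ there is $\mu^*<1$ such that, in every equilibrium, Firm $0$ sells with probability one at almost every history with $\mu\ge\mu^*$.
\end{proposition}

\begin{proof}
Let $\kappa>0$ be the smaller of the atom's masses in the two states. Choose $\mu^*$ so that $\eta^*=\eta(\mu^*)$ satisfies $(1+L)\eta^*\le\Delta/2$ and $10\eta^*<\kappa\Delta^3$. Let $S_0\le\eta^*$ and $S_1$ be the essential suprema of $V_0-d$ and $V_1$ over on-path histories with $\mu\ge\mu^*$. A sale by Firm $0$ keeps the belief in this region.

At such a history write $\tau_0=d+z$, and let $\nu(z)$ be the probability that this price fails to sell. By Lemmas \ref{lem:dev} and \ref{lem:cost}, for almost every $z$,
\begin{equation}\label{eq:A1}
0\le V_0-d\le\Delta\big(z^+-\nu(z)/2\big)+\delta S_0 .
\end{equation}
In particular $\nu(z)\le2z^++2\delta S_0/\Delta\le2\eta^*/\Delta<\kappa/2$. Firm $1$ can sell to the atom by undercutting, so
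\begin{equation}\label{eq:A2}
V_1\ge\Delta\kappa\tau\Pr(z>\tau)\qquad\text{for }0<\tau<1-a.
\end{equation}

We first bound $S_0$ by $S_1$. If $S_0>0$, consider the histories where $V_0-d>(1+\delta)S_0/2$. There \eqref{eq:A1} gives $z>S_0/2$ almost surely, and $1-a=\eta/2>S_0/4$. Taking $\tau=S_0/4$ in \eqref{eq:A2} yields
\[
S_0\le 4S_1/(\kappa\Delta).
\]

We next bound $S_1$. At any history in the region, let $\bar z$ be the top of the support of $z$, and let $\chi=\Pr(z=\bar z)$. The atom does not buy from Firm $0$ if $z>1-a$ or $z>\tau_1$. Since $\nu<\kappa/2$, it follows that $\bar z\le1-a$ and $\Pr(\tau_1\ge\bar z)\ge\frac12$.

If $\tau_1\ge\bar z>z$, then Firm $0$ sells surely. Also, \eqref{eq:A2} gives $\chi\bar z^+\le S_1/(\kappa\Delta)$. Hence
\[
\Pr(\text{Firm $0$ does not sell}\mid\tau_1\ge\bar z)\le2\chi\nu(\bar z)\le4\chi\bar z^++\frac{4S_0}{\Delta}\le\frac{20S_1}{\kappa\Delta^2}.
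\]
When Firm $0$ does not sell, the current revenue and the continuation payoff of Firm $1$ are both at most $1-a\le\eta^*/2$. When Firm $0$ sells, Firm $1$ gets at most $\delta S_1$. The payoff of Firm $1$ conditional on $\tau_1\ge\bar z$ equals $V_1$, so
\[
S_1\le\Big(\frac{10\eta^*}{\kappa\Delta^2}+\delta\Big)S_1.
\]
The factor is below one, so $S_1=S_0=0$. Now \eqref{eq:A2} gives $z\le0$, and \eqref{eq:A1} gives $\nu=0$.
\end{proof}

\begin{proposition}\label{prop:construct}
If signals are bounded and there is no atom at $\ua$ or $\oa$, then statement 2 of Theorem \ref{thm:main} holds.
\end{proposition}

The proof is in Appendix \ref{app:construct}. It restricts the firms to finite price lists that force the arrangement described in the introduction. It then shows that any equilibrium of the restricted game extends to the full game, when an unlisted price triggers a price war.

\begin{proof}[Proof of Theorem \ref{thm:main}]
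Proposition \ref{prop:construct} shows that 3 implies 2, and 2 clearly implies 1. Suppose there is an atom at $\ua$. The public belief is interior at all finite times, and by Proposition \ref{prop:atom} it stops moving once it reaches $\mu^*$. So $\mu_\infty<1$ almost surely, and learning fails. An atom at $\oa$ is the mirror image. Thus 1 implies 3.
\end{proof}

\section{Learning in All Equilibria}\label{sec:all}

We now allow unbounded signals and ask when learning is unavoidable.

\begin{definition}
The \emph{lower margin vanishes} if $\ua=0$ or
\[
\liminf_{y\downarrow0}F_0(p<\ua+y)/y=0.
\]
The mirror image defines when the \emph{upper margin vanishes}.
\end{definition}

For bounded signals, both margins vanish exactly when the general form of vanishing likelihood in AKS holds.

\begin{theorem}\label{thm:all}
\begin{enumerate}
\item Suppose both margins vanish. If $\delta<1/3$, or if $\ua=0$, or if $\oa=1$, then learning holds for every prior and every equilibrium.
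\item Suppose some margin does not vanish. For every $\delta$, some prior has an equilibrium in which the public belief never moves. If $\delta=0$, learning fails for every prior and every equilibrium.
\item For every $\delta>(\sqrt5-1)/2$ there is $s>0$ with the following property. Whenever $[\ua,\oa]\subset[\frac12-s,\frac12+s]$, the prior $\frac12$ has an equilibrium in which the public belief never moves, even if both margins vanish.
\end{enumerate}
\end{theorem}

Parts 1 and 2 extend the characterization of AKS from $\delta=0$ to all $\delta<1/3$, for arbitrary signals. Part 3 shows that it cannot be extended to all $\delta$. The proof is in Appendix \ref{app:all}.

\section{Discussion}\label{sec:disc}

Two questions remain to be addressed:
\begin{itemize}
\item Does the failure of the conjecture rest on threats that are not credible?
\item How fast can learning be?
\end{itemize}

\subsection{Subgame Perfection}

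The price war used for Proposition \ref{prop:construct} need not be credible. The conjecture nevertheless fails for pure subgame perfect equilibria too. Consider a signal $r\in[0,1]$ with densities
\begin{equation}\label{eq:linear}
f_0(r)=1+s(2r-1),\qquad f_1(r)=1-s(2r-1).
\end{equation}
The private belief has continuous, strictly positive densities on its support. So myopic firms never learn.

\begin{theorem}\label{thm:spe}
Let $\delta>(\sqrt5-1)/2$. For all sufficiently small $s>0$ and every prior, the signals \eqref{eq:linear} admit a pure subgame perfect equilibrium in which learning holds.
\end{theorem}

The proof is in Appendix \ref{app:spe}.

\subsection{Rate of Convergence}

With fixed prices and unbounded signals, the expected number of wrong choices may be finite or infinite \cite{RV}. Brandl, Huang, and Jain \cite{BHJ} ask whether a planner can make it finite. With competing firms and bounded signals it is always infinite.

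\begin{proposition}
For bounded signals, any $\delta$, and any prior, there is $c>0$ such that in every equilibrium consumer $t$ fails to buy the superior product with probability at least $c/t$.
\end{proposition}

\begin{proof}
Let $\nu_t$ be the probability, given $h_t$, that Firm $0$ does not sell. From $d\le V_0\le1-\Delta\nu_t$ we get $\nu_t\le2L(1-\mu_t)/\Delta$.

Put $Y_t=\mu_t/(1-\mu_t)$. Given the prices, let $P_\omega$ be the law of the consumer's action in state $\omega$. In state $0$ the expectation of $Y_{t+1}/Y_t$ is $1+\sum(P_0-P_1)^2/P_1$. Likelihood ratios are bounded, so the sum is at most a constant times the probability that Firm $0$ does not sell. Hence $\E[Y_{t+1}\mid h_t,\omega=0]\le Y_t+C$ for a constant $C$.

In state $0$ the process $1/Y_t$ is a martingale. Markov's inequality, applied twice, gives $Y_1/4\le Y_t\le4(Y_1+Ct)$ with conditional probability at least $\frac12$. Finally, given $h_t$, the probability of a mistake is at least $\E\min\{q,1-q\}$. This is at least a constant times $\min\{\mu_t,1-\mu_t\}$.
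\end{proof}

\section{Summary}\label{sec:sum}

For myopic firms one condition decides both whether learning can occur and whether it must occur. For farsighted firms these questions separate. Learning can occur, for patient enough firms, exactly when the extreme beliefs carry no atom. It must occur, for $\delta<1/3$, exactly when both margins vanish.

Several points are left open. We do not determine the set of discount factors at which a given signal structure admits learning. The best constant that can replace $1/3$ lies in $[1/3,(\sqrt5-1)/2]$, and we have not located it. Subgame perfection is obtained only for the signals \eqref{eq:linear}. Finally, part 1 of Theorem \ref{thm:all} describes all equilibria but does not assert that one exists.

\begin{thebibliography}{99}
\bibitem{Abr} D. Abreu. Extremal equilibria of oligopolistic supergames. \emph{J. Econ. Theory} 39:191--225, 1986.
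\bibitem{AKS} I. Arieli, M. Koren, and R. Smorodinsky. The implications of pricing on social learning. arXiv:1905.03452, 2019.
\bibitem{AKS22} I. Arieli, M. Koren, and R. Smorodinsky. The implications of pricing on social learning. \emph{Theoretical Economics} 17:1761--1802, 2022.
\bibitem{Ban} A. Banerjee. A simple model of herd behavior. \emph{Quart. J. Econ.} 107:797--817, 1992.
\bibitem{BHW} S. Bikhchandani, D. Hirshleifer, and I. Welch. A theory of fads, fashion, custom, and cultural change as informational cascades. \emph{J. Polit. Econ.} 100:992--1026, 1992.
\bibitem{BD} D. Blackwell and L. Dubins. Merging of opinions with increasing information. \emph{Ann. Math. Statist.} 33:882--886, 1962.
\bibitem{Bose} S. Bose, G. Orosel, M. Ottaviani, and L. Vesterlund. Dynamic monopoly pricing and herding. \emph{RAND J. Econ.} 37:910--928, 2006.
\bibitem{BHJ} F. Brandl, W. Huang, and A. Jain. On the inefficiency of social learning. arXiv:2602.08812, 2026.
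\bibitem{Fri} J. Friedman. A non-cooperative equilibrium for supergames. \emph{Rev. Econ. Stud.} 38:1--12, 1971.
\bibitem{FL} D. Fudenberg and D. Levine. Subgame-perfect equilibria of finite- and infinite-horizon games. \emph{J. Econ. Theory} 31:251--268, 1983.
\bibitem{MO} G. Moscarini and M. Ottaviani. Price competition for an informed buyer. \emph{J. Econ. Theory} 101:457--493, 2001.
\bibitem{RV} D. Rosenberg and N. Vieille. On the efficiency of social learning. \emph{Econometrica} 87:2141--2168, 2019.
\bibitem{SS} L. Smith and P. S\o rensen. Pathological outcomes of observational learning. \emph{Econometrica} 68:371--398, 2000.
\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:construct}}\label{app:construct}

We use two standard results.
\begin{itemize}
\item[(FL)] A multistage game with observed actions, finitely many actions and chance outcomes at each history, and bounded discounted payoffs has a subgame perfect equilibrium in behavioral strategies \cite{FL}.
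\item[(BD)] If $X_t$ is uniformly bounded and $X_t\to X$ almost surely, then $\E[X_t\mid h_t]\to\E[X\mid h_\infty]$ almost surely \cite{BD}.
\end{itemize}
We describe the side on which Firm $0$ leads. Every object has a mirror image, marked by a star when needed. All constants depend only on the signal structure. The number $\Delta$ is taken sufficiently small after they have been fixed.

\subsection{Splits}

Order the consumers by private belief, breaking ties by an independent lottery. This gives a \emph{rank} $R$ that is uniform on $[0,1]$ in state $0$. In state $1$ the rank has a nonincreasing density $\lambda$, which we take right-continuous, with $\lambda(0)=L$ and $\lambda(1)=\ell$. The absence of an atom at $\ua$ means that $\lambda(r)<L$ for all $r>0$. Put $\Lambda(r)=\int_0^r\lambda$. The posterior at rank $r$ is $q(r)=\mu/(\mu+\eps\lambda(r))$.

In the \emph{split} $r$, the consumer buys from Firm $1$ if $R<r$ and from Firm $0$ otherwise. Firm $1$ then sells with probability
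\[
P(r)=\mu r+\eps\Lambda(r)\in[r,Lr].
\]
We write $\E_rf$ for the resulting expectation of $f(\mu')$.

The split $r$ is optimal for the consumer if $\tau_0-\tau_1=2q(r)-1$ and $\tau_1\le1-q(r)$. Conversely, if $\tau_1<1-\bar a$, nobody exits. Every optimal rule then induces a split $r$, with $\tau_0-\tau_1\le2q(r)-1$ unless $r=1$.

If $a\ge\frac12$ and $r<r'$, then $P(r')-P(r)\ge(r'-r)/2$ and
\begin{equation}\label{eq:q}
\tfrac14\eps\big(\lambda(r)-\lambda(r')\big)\le q(r')-q(r)\le2\eps\big(\lambda(r)-\lambda(r')\big).
\end{equation}

\subsection{The Payoff in a Price War}

Define $m_0$ by $\bar a(\bar a(m_0))=\frac12$. Put $m=a(m_0)$ and $g(\mu)=(\mu-m)/(1-m)$. Let
\[
\pi(r)=(2q(r)-1)(1-P(r)),\qquad Tf=\sup_{r\in[0,1]}\big[\Delta\pi(r)+\delta\E_rf\big].
\]

\begin{lemma}\label{lem:w}
There is a function $w$ with $d^+\le w\le g^+$ and the following properties.
\begin{enumerate}
\item[(i)] $w=Tw$ on $[m_0,1]$.
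\item[(ii)] $|\E_rw-\E_{r'}w|\le C\eps|r-r'|$, where $C$ does not depend on $\delta$.
\item[(iii)] If Firm $1$ charges $0$ forever, Firm $0$ gets at most $w(\mu)$. It gets $0$ if $\bar a(\mu)<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\hat f(u_0,u_1)=(u_0+u_1)f\big(u_0/(u_0+u_1)\big)$, so that
\begin{equation}\label{eq:hom}
\E_rf=\hat f\big(\mu r,\eps\Lambda(r)\big)+\hat f\big(\mu(1-r),\eps(1-\Lambda(r))\big).
\end{equation}
Let $M=1+2L/\ell$. Consider the functions $f$ with $d^+\le f\le g^+$ for which $\hat f$ is $M$-Lipschitz in the norm $|u_0|+|u_1|$. This set is closed and contains $g^+$.

By \eqref{eq:hom}, $\E_r$ preserves the Lipschitz bound. For fixed $r$, both partial derivatives of
\[
\hat\pi=\Big(\frac{2u_0}{u_0+u_1\lambda(r)}-1\Big)\big(u_0(1-r)+u_1(1-\Lambda(r))\big)
\]
are bounded by $M$. Taking $r\in\{0,1\}$ shows that $Td^+\ge d^+$. So $f\mapsto\min\{g^+,Tf\}$ is a contraction of this set. Let $w$ be its fixed point.

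(i) If $\mu\ge m_0$, then $q$ and $\mu'$ are at least $m$. On $[m,1]$ we have $(2q-1)^+\le g(q)$. Hence $\pi(r)\le\E(2q-1)^+\le g(\mu)$ and $\E_rw\le g(\mu)$. Thus $Tw\le g$, and $w=Tw$.

(ii) Write $\hat w(u_0,u_1)=u_0+u_0k(u_1/u_0)$. Here $k$ is $M$-Lipschitz, and $k(0)=0$ because $w(1)=1$. The term $u_0$ contributes $\mu$ to \eqref{eq:hom} for every $r$. Both points in \eqref{eq:hom} lie in the cone $u_1/u_0\le L\eps/\mu$. In this cone the other term has partial derivatives bounded by $2ML\eps/\mu$ and $M$. As $r$ varies, the two coordinates move at speeds of at most $\mu$ and $L\eps$. So $C=6ML$ works.

(iii) If $\bar a<\frac12$, Firm $0$ cannot sell and the belief never moves. Otherwise $\mu\ge m_0$, and any price induces a split $r$ with revenue at most $\pi(r)$. By (i), the function $w\mathbf 1_{\{\bar a\ge1/2\}}$ is a supersolution of the dynamic program of Firm $0$.
\end{proof}

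\subsection{Auxiliary Functions}

The split $\frac12$ is informative. So there is $\varrho<1$ such that this split and its mirror image multiply $\sqrt{\mu\eps}$ in expectation by at most $\varrho$. Put
\[
c_g=\frac1{1-m}-\frac1{1-m/2},\qquad A=\max\Big\{4L,\frac1{1-\varrho}\Big\},\qquad J=g+c_g\eps-A\sqrt{\Delta\mu\eps}.
\]
Note that $g+c_g\eps=(\mu-m/2)/(1-m/2)\le1$. Choose $Z\ge2$ with $c_gZ\ge2$ and $c_g\sqrt Z\ge2A$, large enough to serve both sides. Direct substitution gives:
\begin{itemize}
\item[(J1)] If $\eps\ge Z\Delta$, then $J\ge g+c_g\eps/2\ge g+\Delta$.
\item[(J2)] If $\mu\eps\ge\Delta$, then $\delta\E J(\mu')\ge J$ under the split $\frac12$ and under its mirror image.
\item[(J3)] If $\mu\ge\frac12$ and $\mu\eps<\Delta$, then $J\le1-2L\eps\le d$.
\item[(J4)] If $\mu<m/2$, then $J<0$.
\end{itemize}

Next set
\begin{gather*}
\bar r=1-\frac1{2+2CZ},\qquad \beta=\frac{1-\bar r}4,\qquad \theta=\frac{\beta}{3(L+CZ)},\qquad \gamma=\Big(\frac{\Lambda(\bar r)}{\bar r}\Big)^{1/3}>1,\\
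\kappa=\min\Big\{\ell,\frac{L-\lambda(1/2)}5\Big\},\qquad \sigma=\operatorname{Leb}\{\lambda>L-\kappa/16\}>0 .
\end{gather*}
Let $\eps_n=Z\Delta\gamma^{-n}$, and fix $N$ such that
\begin{equation}\label{eq:N}
(C+2L)\eps_N\le\sigma\Delta/4.
\end{equation}

\begin{lemma}\label{lem:x}
There are positive convex functions $x$ and $\Phi$ of $\mu\in(0,1)$ such that
\[
x\le\min\{\kappa/4,c_g/2\}\,\eps,\qquad \Phi\le\frac{\ell\eps}{2L},
\]
and, for small $\Delta$, the following hold.
\begin{enumerate}
\item[(i)] If $\eps>\eps_N$, then $\Phi\ge\Delta L\eps$.
\item[(ii)] If $\eps\le Z\Delta$ and $\theta x\le r\le\bar r$, then
\[
\delta\E_r\Phi\ge\max\big\{\Phi,\ \Delta x\Pr(q\le q(r)+x/2)\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We take
\[
x=\sum_{n\ge1}b_n(\eps-\eps_n)^+,\qquad \Phi=\sum_{n\ge0}k_nb_n(\eps-\eps_n)^+,
\]
with coefficients that do not depend on $\Delta$. Start from $b_0=\min\{\kappa/4,c_g/2\}$ and $k_0b_0=\ell/(4L)$. For $n\ge1$ put
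\[
j_n=k_{n-1}b_{n-1}(\gamma-1)Z\gamma^{1-n},\qquad k_n=\min\Big\{k_{n-1},\frac{\theta j_n}2\Big\},\qquad r_n=\min\Big\{\frac12,\frac{\theta j_n}{2L}\Big\}.
\]
There is no atom, so we can choose $r_n'\in(0,r_n)$ with $\lambda(r_n')>\lambda(r_n)$. Then choose
\[
0<b_n<\min\big\{b_{n-1}/2,\ (\lambda(r'_n)-\lambda(r_n))/4,\ r'_nj_n/4\big\}.
\]
The upper bounds on $x$ and $\Phi$ follow. For $\eps>\eps_N$ we have $\Phi\ge k_{N+1}b_{N+1}(1-1/\gamma)\eps$, which gives (i).

For (ii), let $\eps_n<\eps\le\eps_{n-1}$ with $n\ge1$. Then $x\le2b_n\eps$ and $\Phi\le k_nx$. Under a split $r\le\bar r$, a sale by Firm $1$ multiplies $\eps$ by
\begin{equation}\label{eq:jump}
\Lambda(r)/P(r)\ge\gamma^3/(1+L\eps)\ge\gamma^2 .
\end{equation}
So with probability at least $r$ the new value of $\eps$ exceeds $\gamma\eps_{n-1}$. The term of $\Phi$ with index $n-1$, which is currently zero, therefore has expectation at least $r\Delta j_n$. Applying Jensen's inequality to the other terms and using $\delta\ge\frac12$,
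\[
\delta\E_r\Phi\ge\delta\Phi+\Delta rj_n/2 .
\]
Since $rj_n/2\ge\theta xj_n/2\ge k_nx\ge\Phi$, the right side is at least $\Phi$.

It remains to show that $x\Pr(q\le q(r)+x/2)\le rj_n/2$. If $r>r'_n$, this follows from $x\le2b_n$. Suppose $r\le r_n'$. By \eqref{eq:q}, any rank $r'$ with $q(r')\le q(r)+x/2$ has $\lambda(r')\ge\lambda(r)-4b_n>\lambda(r_n)$. The probability is thus at most $Lr_n\le\theta j_n/2$, and we conclude from $\theta x\le r$.
\end{proof}

\subsection{The Restricted Game}

A belief is \emph{central} if $\mu>Z\Delta$ and $\eps>Z\Delta$. The \emph{upper zone} is $\{\eps\le Z\Delta\}$. It consists of the \emph{near} beliefs, with $\eps>\eps_N$, and the \emph{far} beliefs, with $\eps\le\eps_N$. The lower zone is its mirror image.

In the upper zone put
\[
\rho=\theta x,\qquad e=\beta x/3,\qquad y=\kappa\eps,\qquad f(\tau,r)=\Delta\tau(1-P(r))+\delta\E_rw .
\]
Then $x\le y/4$ and $y<1-\bar a$. By \eqref{eq:q},
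\begin{equation}\label{eq:y}
q(\tfrac12)>a+y,\qquad q(r)<a+y/8\quad\text{for }r<\sigma.
\end{equation}
For small $\Delta$ we also have $\rho<\min\{\sigma,\frac12\}$, $a(a(\mu))>\frac12$, and $d>\frac34$. Since $(L+CZ)\rho=e$, Lemma \ref{lem:w}(ii) gives
\begin{equation}\label{eq:f}
f(\tau',r')\ge f(\tau,r)-\Delta e\qquad\text{if }\tau\le\tau'\le1\text{ and }|r-r'|\le\rho.
\end{equation}

For $r>\bar r$, comparison with the split $1$ gives
\[
\Delta\pi(r)+\delta\E_rw\le\delta w+\Delta(1+CZ)(1-r)\le\delta w+\Delta/2<w-\Delta/4.
\]
So by Lemma \ref{lem:w}(i) some $r^\circ\le\bar r$ attains $Tw=w$ to within $\Delta e$. Put $\tau^\circ=2q(r^\circ)-1+x$. Since $1-P(r^\circ)\ge2\beta$,
\begin{equation}\label{eq:star}
f(\tau^\circ,r^\circ)\ge w+\Delta(2\beta x-e).
\end{equation}

The \emph{listed} prices are as follows.
\begin{itemize}
\item \emph{Central beliefs.} The only listed pair is $(q(\frac12),1-q(\frac12))$, and the consumer uses the split $\frac12$.
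\item \emph{Near beliefs.} Let $r=\frac12$ if $J\ge w+\beta x$, and let $r=\max\{r^\circ,\rho\}$ otherwise. The only listed pair is $(2q(r)-1+x,\,x)$, and the consumer uses the split $r$.
\item \emph{Far beliefs.} Let $\underline\tau=2q(\rho)-1+x$, which is at most $d+y/2$. Firm $0$ has a finite list in $[\underline\tau,d+2y]$. Firm $1$ has a finite list in $[x,y]$ that contains $y/2$. Each list is so fine that every point of its interval lies weakly above a listed price, at distance at most $\min\{e,\Phi\}$. For $\tau_1\le y$, the consumer uses an optimal split $r(\tau_0,\tau_1)$ that depends only on $\tau_0-\tau_1$ and satisfies $r(\underline\tau,x)=\rho$.
\end{itemize}
At far beliefs the split is nondecreasing in $\tau_0-\tau_1$. By \eqref{eq:y}, it is at most $\frac12$ at all listed pairs. In all unspecified cases consumers use a fixed optimal rule.

By (FL), the game with only listed prices has a subgame perfect equilibrium. Fix one, with payoffs $V_i$. Extend it to the full game by letting both firms charge $0$ forever after any unlisted price, or any consumer action of probability zero. The restricted game has countably many histories, so these strategies are measurable.

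\begin{lemma}\label{lem:approx}
At a far belief, for each $\tau\in[0,1]$ there is a listed price $\tau'$ of Firm $0$ such that
\[
f(\tau',r(\tau',\tau_1))\ge f(\tau,r(\tau,\tau_1))-\Delta e\qquad\text{for all }\tau_1\in[x,y].
\]
Also, $f(\tau,r)$ is nonincreasing in $r$ whenever $\tau\ge\frac12$.
\end{lemma}

\begin{proof}
The monotonicity follows from Lemma \ref{lem:w}(ii) and $C\eps\le\Delta/4$.

If $\tau\in[\underline\tau,d+2y]$, round it down to the list. This weakly lowers the split, and it lowers the price by at most $e$.

If $\tau<\underline\tau$, take $\tau'=\underline\tau$. Both splits lie in $[0,\rho]$, so \eqref{eq:f} applies.

If $\tau>d+2y$, the split is at least $\sigma$ by \eqref{eq:y}. Then \eqref{eq:N} gives
\[
f(\tau,r)\le\Delta(1-\sigma)+\delta w+C\eps\le\Delta d+\delta w=f(d,0).
\]
Again take $\tau'=\underline\tau$ and apply \eqref{eq:f}.
\end{proof}

Define $W_0=\max\{J,w+\beta x\}$ in the upper zone and $W_0=\max\{J,\Phi^*\}$ elsewhere. Let $W_1$ be the mirror image. Then $W_0\ge J$, $W_0\ge\Phi^*$, and $W_1\ge\Phi$ everywhere. By (J1), $W_0\ge w+\beta x$ at every belief that can be reached in one step from the upper zone. By (J4), $W_1=\Phi$ in the upper zone.

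\begin{lemma}\label{lem:guar}
At every history of the restricted game, $V_i\ge W_i$.
\end{lemma}

\begin{proof}
It suffices to find, at each belief, a listed price that gives Firm $i$ at least $W_i$ against every listed rival price, when continuation payoffs are $W_i$.

\emph{Central beliefs.} Here $\mu\eps\ge\Delta$, so (J2) and its mirror image handle $J$ and $J^*$. The expected revenues of Firms $0$ and $1$ are at least $\ell\mu/(2L)\ge\Phi^*$ and $\ell\eps/(2L)\ge\Phi$. Jensen's inequality then handles $\Phi^*$ and $\Phi$.

\emph{Firm $1$ in the upper zone.} The price $x$ induces a split in $[\rho,\bar r]$, and Lemma \ref{lem:x}(ii) applies.

\emph{Firm $0$ in the upper zone.} Suppose $J\ge w+\beta x$. By (J3), $\mu\eps\ge\Delta$. By \eqref{eq:N} the belief is then near, and (J2) applies.

Otherwise we find a listed price at which $f\ge w+\Delta(2\beta x-3e)=w+\Delta\beta x$. At a near belief this follows from \eqref{eq:f} and \eqref{eq:star}. At a far belief, the price $\tau^\circ-e$ induces a split of at most $r^\circ$ against every $\tau_1\in[x,y]$. By monotonicity it gives $f\ge f(\tau^\circ,r^\circ)-\Delta e$, and we apply Lemma \ref{lem:approx} and \eqref{eq:star}. Since $x$ is convex, the payoff with continuation $W_0$ is at least $f+\delta\beta x\ge w+\beta x$.
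\end{proof}

\subsection{Unlisted Prices Are Unprofitable}

We show that at every history of the restricted game, an unlisted price followed by the price war gives Firm $i$ at most $V_i$. The extended profile is then an equilibrium.

\emph{Central beliefs.} By symmetry consider Firm $0$. If $\mu\ge m_0$, a deviation yields at most $\Delta+\E g(\mu')=\Delta+g\le J$. If $\mu<m_0$, then $\bar a(\mu')<\frac12$, so the war yields nothing. The deviation then yields at most $\Delta\bar a\le\Delta\mu/\ell\le\Phi^*$, by the mirror image of Lemma \ref{lem:x}(i).

\emph{Firm $0$ in the upper zone.} By Lemma \ref{lem:w}(iii), a deviation to $\tau$ yields at most the expectation of $f(\tau,r)$. At a near belief this is at most $Tw+\Delta x\le w+\beta x$. At a far belief, the listed price from Lemma \ref{lem:approx} yields at least that expectation plus $\delta\beta x-\Delta e\ge0$.

\emph{Firm $1$ in the upper zone.} Since $a(\mu')>\frac12$, the war yields nothing. At a near belief the deviation yields at most $\Delta(1-a)\le\Delta L\eps\le\Phi$. At a far belief, let $\tau$ be the deviating price. There are three cases.
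\begin{enumerate}
\item $\tau<x$. Fix a listed $\tau_0$ and put $r=r(\tau_0,x)$. Only consumers with $q\le q(r)+x/2$ can buy at $\tau$. By Lemma \ref{lem:x}(ii), the listed price $x$ does at least as well.
\item $x\le\tau\le y$. Rounding down to the list loses at most $\Delta\Phi$ today. It secures an expected continuation worth at least $\delta\Phi$.
\item $\tau>y$. A sale requires $\tau_0\ge d+\tau$, and hence $\tau\le2y$. Let $\chi=\Pr(\tau_0>d+y)$. Suppose a price used by Firm $0$ fails to sell with probability $\nu$ in equilibrium. Then $d\le V_0\le1-\Delta\nu$, so $\nu\le\eta/\Delta\le\sigma/4$ by \eqref{eq:N}. The price $\tau$ exceeds all listed prices of Firm $1$, so against that price of Firm $0$ it sells with probability at most $\nu$. The deviation therefore yields at most $\Delta y\chi\sigma/2$. By \eqref{eq:y}, the listed price $y/2$ yields at least this much.
\end{enumerate}

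\subsection{Learning}

Consider a path on which $\mu_\infty\in(0,1)$. Each period at a central belief changes the log-odds by an amount bounded away from zero. By \eqref{eq:jump}, so does each sale by the trailing firm in the upper or lower zone. Hence the belief eventually stays in one zone, say the upper one, and Firm $1$ eventually stops selling.

Let $Q$ be the event that this happens, and let $X_t$ be the realized discounted revenue of Firm $1$ from $t$ on. By (BD), $\E[X_t\mathbf 1_Q\mid h_t]\to0$ and $\Pr(Q\mid h_t)\to\mathbf 1_Q$. So $V_1(h_t)\to0$ almost surely on $Q$. But on $Q$ we have $V_1(h_t)\ge\Phi(\mu_t)\to\Phi(\mu_\infty)>0$. Therefore $Q$ is null, as is its mirror image, and learning holds. \qed

\section{Proof of Theorem \ref{thm:all}}\label{app:all}

\subsection*{Vanishing margins}

Suppose $\mu_\infty\in(0,1)$ with positive probability. Let $A=\limsup V_0(h_t)$, $B=\limsup V_1(h_t)$, and $A_t=\E[A\mid h_t]$. By (BD), almost surely $A_t\to A$ and
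\begin{equation}\label{eq:hunt}
\E\big[|\mu_{t+1}-\mu_t|\,\big|\,h_t\big]\to0,\qquad \E\big[(V_0(h_{t+1})-A_t)^+\,\big|\,h_t\big]\to0 .
\end{equation}
The same holds for $V_1$ and $B$. Fix a path on which these limits and Lemma \ref{lem:dev} hold, and on which $\mu_t\to\mu\in(0,1)$. Below, $a$, $\bar a$, $d$, and the law of $q$ refer to $\mu$. This law is the weak limit of the laws at $\mu_t$. It has no atom at $a$ or $\bar a$, because the margins vanish.

\begin{lemma}\label{lem:limit}
If $A>0$, then $A\le a$ and, for every $\tau\in[0,1]$,
\[
\Delta\tau\Pr\big(q<\min\{1-\tau,(1+A-\tau)/2\}\big)\le\delta B.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence along which $V_0\to A$, $V_1\to B'$, and the two price distributions converge weakly. Call the limits $\phi_0$ and $\phi_1$.

At a given pair of prices, the expected absolute change of the belief is at least
\[
\big|\E[(q-\mu_t)\mathbf 1_{\{\text{Firm $0$ sells}\}}]\big|.
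\]
For large $t$ this is bounded away from zero as long as $v$ stays in a compact subset of $(a,\bar a)$. To see this, use the upper tail of $q$ if $v\ge\mu_t$, and the lower tail of the non-buyers otherwise. By \eqref{eq:hunt}, $v\notin(a,\bar a)$ on $\operatorname{supp}\phi_0\times\operatorname{supp}\phi_1$.

Let $\chi$ be a continuous function of the prices, with values in $[0,1]$, equal to $1$ where $v\le a$ and to $0$ where $v\ge\bar a$. There are no atoms at $a$ and $\bar a$. So the difference between $\chi$ and the probability that Firm $0$ sells tends to zero in mean.

Almost every price used by Firm $i$ yields $V_i$. Passing to the limit with \eqref{eq:hunt} gives
\begin{align*}
A&\le\Delta\tau_0\int\chi(\tau_0,\cdot)\,d\phi_1+\delta A&&\text{for }\tau_0\in\operatorname{supp}\phi_0,\\
B'&\le\Delta\Big(1-\int\chi(\cdot,\tau_1)\,d\phi_0\Big)+\delta B&&\text{for }\tau_1\in\operatorname{supp}\phi_1 .
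\end{align*}
By the first line, $\tau_0\ge A$ on $\operatorname{supp}\phi_0$. Applied to the largest $\tau_0$ in this support, it also gives some $\tau_1\in\operatorname{supp}\phi_1$ with $v(\tau_0,\tau_1)\le a$. Hence $A\le a$, and $\chi(\cdot,\tau_1)=1$ on all of $\operatorname{supp}\phi_0$. The second line then gives $B'\le\delta B$. Now pass to the limit in the lower bound on $V_1$ in Lemma \ref{lem:dev}, using $\tau_0\ge A$.
\end{proof}

Suppose $B=0$. Then $a\ge\frac12$, since otherwise a small fixed price would keep $V_1$ away from zero. The lower margin vanishes, so there is $y\in(0,1-a)$ with $\Pr(q\le a+y)<y$. The price $d+2y$ has $v\le a+y$ against every rival price. By Lemma \ref{lem:dev},
\[
A\ge\Delta(d+2y)(1-y)+\delta d\ge d+\Delta y .
\]
For small $\tau>0$ the left side in Lemma \ref{lem:limit} is then positive, which contradicts $B=0$. So $B>0$, and symmetrically $A>0$.

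Lemma \ref{lem:limit} and its mirror image now give $0<A\le a$ and $0<B\le1-\bar a$. This is impossible if $\ua=0$ or $\oa=1$.

Otherwise put $q_0=(1+A-B)/2$. Let $\tau\uparrow B$ in the lemma and $\tau\uparrow A$ in its mirror image. We obtain
\[
\Delta\Pr(q\le q_0)\le\delta,\qquad\Delta\Pr(q\ge q_0)\le\delta .
\]
Adding these gives $1-\delta\le2\delta$, that is, $\delta\ge1/3$. This proves part 1.

\subsection*{A margin that does not vanish}

Suppose the lower margin does not vanish. For $\mu\ge\frac12$, the derivative of $q$ with respect to $p\ge\ua$ is at most a constant times $\eps$. Also, $F_1$ gives each lower tail of $p$ at least as much mass as $F_0$ does. So there is $c\in(0,1]$ such that
\begin{equation}\label{eq:thick}
\Pr(q<a+y)\ge cy/\eta\qquad\text{for }\mu\ge\tfrac12,\ 0<y\le\eta .
\end{equation}
Choose $\mu^*$ so that $\eta<c/288$ and $(1+L)\eta\le\Delta/2$ for all $\mu\ge\mu^*$.

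Take a prior $\mu_1\ge\mu^*$. Let Firm $0$ always charge $d(\mu_1)$, let Firm $1$ always charge $0$, and let consumers break ties in favor of Firm $0$. Firm $1$ cannot sell at any price. Let $S\ge0$ be the supremum, over $\mu\ge\mu^*$, of the best payoff of Firm $0$ minus $d(\mu)$. By \eqref{eq:thick}, a price $d+z$ with $z>0$ fails to sell with probability $\nu\ge cz/(2\eta)\ge2z$. Lemma \ref{lem:cost} gives $S\le\delta S$, so $S=0$. The profile is thus an equilibrium, and the belief never moves.

Now let $\delta=0$, and consider any equilibrium and a history with $\mu\ge\mu^*$. Write $\tau_0=d+z$, and let $\bar z\le\eta$ be the top of the support of $z$. By Lemmas \ref{lem:dev} and \ref{lem:cost}, $\nu(z)\le2z^+$ almost surely.

Suppose $\bar z>0$. For $z>2\bar z/3$, \eqref{eq:thick} gives
\[
\Pr(\tau_1<\bar z/3)\,\frac{c\bar z}{6\eta}\le\nu(z)\le2\bar z,
\]
so $\Pr(\tau_1\ge\bar z/3)\ge\frac12$. Let $\chi=\Pr(z\ge\bar z/3)>0$. Firm $1$ sells only if $\tau_1\le z$. Conditioning on $\tau_1\ge\bar z/3$ therefore gives $V_1\le4\chi\bar z^2$.

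But the price $\bar z/6$ yields at least $c\chi\bar z^2/(72\eta)>4\chi\bar z^2$. This contradiction shows that $\bar z\le0$, and so $\nu=0$. The belief thus stops at or above $\mu^*$ and cannot converge to $1$. This proves part 2.

\subsection*{Weak signals}

At the prior $\frac12$, let the firms take turns as the seller. The seller charges the highest price that all consumers accept, and the other firm charges $1$. Indifferent consumers buy from the seller. After any deviation both firms charge $0$ forever. On the path the belief never moves, and each continuation payoff is at least $\frac{\delta}{1+\delta}(\frac12-s)$.

The log-odds move by $O(s)$ per period. So $k$ periods after a deviation, the deviator can sell only at prices of order $O((k+1)s)$. A deviation therefore yields at most $\Delta(\frac12+s)+O(s/\Delta)$. For $\delta>(\sqrt5-1)/2$ we have $\delta/(1+\delta)>\Delta$, so no deviation pays when $s$ is small. This proves part 3. \qed

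\section{Proof of Theorem \ref{thm:spe}}\label{app:spe}

Put $u=\delta/(2+2\delta)$, so that $u>\Delta/2$. Fix $c>0$ with $u-\Delta/2>10c$, and then an integer $T$ with $\delta^T<\Delta c/2$. Below, $o(1)$ denotes a quantity that tends to zero with $s\le\frac12$, uniformly in the belief. Let $d_0=d$, and let $d_1=1-2\bar a$ be its mirror image.

We use splits with the signal $r$ as the rank. The predictive density of $r$ lies in $[\frac12,\frac32]$, and $s\mu\eps\le q'(r)\le4s$. So the belief moves by at most $4s$ per period. Ties have probability zero.

\subsection*{The punishment}

After any deviation by a firm, from any phase, the following starts afresh at the new belief.
\begin{itemize}
\item If $|2\mu-1|\ge c$, play \emph{deterrence} forever: each Firm $i$ charges $d_i^+$.
\item Otherwise play a \emph{war} for $T$ periods, in which each Firm $i$ charges $d_i(\mu_t)^+$. Then play \emph{alternation} forever: the firms take turns as the seller, starting with Firm $0$. The seller charges the highest price that all consumers accept, and the other firm charges $1$.
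\end{itemize}
Let $A_i(\mu)$ be the payoff of Firm $i$ at the start of alternation. The punishment gives it $d_i^+$ in the first case. In the second case it gives $(1-\delta^T)d_i^++\delta^TA_i+o(1)$. We check one-shot deviations in each phase.

\emph{Alternation.} Here $|2\mu-1|\le3c$, so for small $s$ all posteriors lie within $2c$ of $\frac12$. Conforming yields at least $u-c$. Deviating yields at most
\begin{equation}\label{eq:alt}
\Delta(\tfrac12+2c)+4c+\delta^T+o(1)\le\Delta/2+7c<u-2c .
\end{equation}

\emph{War.} With $k\le T$ periods left, conforming yields $(1-\delta^k)d_i^++\delta^kA_i+o(1)$. A deviation earns at most $d_i^++o(1)$ today. So it yields at most $(1-\delta^{T+1})d_i^++\delta^{T+1}A_i+o(1)$. Since $A_i-d_i^+\ge u-5c>0$, it is unprofitable.

\emph{Deterrence.} Say $\mu>\frac12$. Firm $1$ cannot sell or move the belief, and Firm $0$ does not gain from a lower price. Let Firm $0$ charge $d+z$, with $z>0$, and fail to sell with probability $\nu$. The bound on $q'$ gives $z(1-\nu)\le16s\nu$. After a sale, deterrence continues, and $(1-\nu)(d(\mu')-d)\le8Ls\nu$. Without a sale, the continuation payoff is at most $d+\delta^T+o(1)$. The gain is thus at most $\nu[-\Delta c+\delta^T+o(1)]\le0$.

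\subsection*{The path of play}

When $|2\mu-1|\le2c$, the firms alternate, with one change. Suppose the seller is superior with public probability at most $\frac12$. It then raises its price so that the consumers with the least favorable signals, an interval of length $s$, exit.

A sale keeps the belief in this region, so the belief leaves it with probability at most $2s$ per period. Both continuation payoffs are therefore at least $u-2c$. By \eqref{eq:alt}, no deviation pays.

When $2\mu-1>2c$, the firms charge $(2q(\rho)-1+x,\,x)$, which induces the split $\rho$, where
\[
x=\exp(-K\eps^{-n}),\qquad \rho=\delta x/2 .
\]
The mirror image applies when $1-2\mu>2c$.

The constants are chosen as follows. For $\rho\le\frac14$, a sale by Firm $1$ multiplies $\eps$ by at least $\gamma=(1+s)/(1+s/2)$. Take $n\ge1$ with $\gamma^n\ge4$. Then the value $x^-$ of $x$ after such a sale satisfies $(x^-)^2\ge\sqrt x$. Take $K\ge2$ so large that $x\le c$ and $144\sqrt x\le\delta^3s\eps$ for all $\eps\in(0,1]$. Then $x$ is convex and $x<1-\bar a$.

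\emph{Firm $0$.} Its expected revenue in this region is at least $d+x-\frac32\rho\ge d+\Delta x$. The function $d+\Delta x$ is convex, and it is below $u-2c$ when $|2\mu-1|\le2c$. Hence $V_0\ge d+\Delta x$. A deviation yields at most $\Delta x$ more than inducing the same split in the deterrence phase. So it yields at most $d+\Delta x$.

\emph{Firm $1$.} Its current revenue gives $V_1\ge\Delta\delta x^2/4$ in this region. The same bound holds when $|2\mu-1|\le2c$, since there $V_1\ge u-2c$. Applying this bound after a sale by Firm $1$,
\[
V_1\ge\delta\cdot\frac{\delta x}4\cdot\frac{\Delta\delta(x^-)^2}4\ge\frac{\Delta\delta^3x^{3/2}}{16}\ge\frac{9\Delta x^2}{s\eps}.
\]
A deviation is followed by deterrence, which gives Firm $1$ nothing. It can sell only at prices of at most $8s\rho+x\le3x$, and only to consumers with $q\le q(\rho)+x/2$. These consumers have probability at most $3x/(s\eps)$. So the deviation yields at most $9\Delta x^2/(s\eps)$.

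By the one-shot deviation principle, the profile is subgame perfect. On its path, at least one of any two consecutive periods has an informative consumer action. In such a period the log-odds change by an amount that is bounded away from zero on compact subsets of $(0,1)$. So the belief cannot converge to an interior point, and learning holds. \qed

\end{document}
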